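\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{observation}[equation]{Observation}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An asymmetric Ramsey non-equivalence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two tuples of graphs are Ramsey equivalent if they have the same Ramsey graphs. Boyadzhiyska, Clemens, Gupta and Rollin found distinct pairs of connected graphs, each consisting of a tree and a graph containing a clique, that are equivalent. They asked whether $(K_t,K_t)$ is equivalent to any other pair of connected graphs, and whether the tree in a pair $(K_t,T)$ can change under equivalence.

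We answer both questions in the negative. We prove that for any number of colours, a tuple of $2$-balanced graphs with cycles is equivalent to no tuple of connected graphs with at least two edges each, other than its own reorderings. It suffices that each member be connected, contain a cycle and have a unique largest subgraph attaining its $2$-density.

Both answers are deduced from a precolouring theorem that holds for any two equivalent tuples of connected graphs. Its proof combines the girth Ramsey theorem of Reiher and R\"odl with a weighting argument that controls a different density in each colour.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

To what extent is a graph determined by its Ramsey graphs? Given a tuple $\bH=(H_1,\ldots,H_r)$ of graphs, call a colouring of the edges of a graph $G$ with colours from $[r]:=\{1,\ldots,r\}$ \emph{$\bH$-free} if there is no $i\in[r]$ for which it has a copy of $H_i$ in colour $i$. We write $G\to\bH$ if $G$ has no such colouring. Two tuples $\bH$ and $\bF$, possibly of different lengths, are \emph{Ramsey equivalent}, written $\bH\sim\bF$, if the relations $G\to\bH$ and $G\to\bF$ hold for the same graphs $G$. All graphs are finite, and every member of a tuple has at least one edge. Reordering a tuple, or appending $K_2$ to it, yields an equivalent tuple.

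The notion was introduced by Szab\'o, Zumstein and Z\"urcher~\cite{SZZ} in the \emph{symmetric} setting, where $(H,H)$ is compared with $(F,F)$. Disconnected graphs provide non-trivial examples; for instance, Bloom and Liebenau~\cite{BL} showed that for $t\ge4$ one may take $H=K_t$ and let $F$ be the disjoint union of $K_t$ and $K_{t-1}$. Fox, Grinshpun, Liebenau, Person and Szab\'o~\cite{FGLPS} proved that no connected graph other than $K_t$ can serve as $F$ here. Further symmetric non-equivalence results appear in~\cite{ARU,Savery}, for $3$-connected graphs in~\cite{CLR}, and for trees in~\cite{Trees}.

In the \emph{asymmetric} setting, Graham, \L uczak, R\"odl and Ruci\'nski~\cite{GLRR} determined how the Ramsey graphs of one tuple of cliques relate to those of another. For general connected graphs, however, non-trivial equivalences do occur. Two pairs of stars with odd numbers of edges are equivalent whenever they have the same total number of edges~\cite{BEFRS}. A less expected example is due to Boyadzhiyska, Clemens, Gupta and Rollin. Here $K_t\cdot K_2$ denotes a clique with a pendant edge.

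\begin{theorem}[{\cite[Theorem~1.6]{BCGR}}]\label{thm:BCGR}
For all $k\ge2$ and $t\ge3$ we have $(K_t,K_{1,k})\sim(K_t\cdot K_2,K_{1,k})$.
\end{theorem}

The same authors raised the following two questions.

\begin{question}[{\cite[Question~5.1]{BCGR}}]\label{q:clique}
Is $(K_t,K_t)$ equivalent to another pair of connected graphs for some $t$?
\end{question}

\begin{question}[{\cite[Section~1.2]{BCGR}}]\label{q:tree}
Are there a tree $T$, a proper subtree $T'$ of $T$ and a connected graph $F\supsetneq K_t$ with $(K_t,T)\sim(F,T')$?
\end{question}

They observed that the two graphs in Question~\ref{q:clique} cannot both be $3$-connected. We show that both questions have a negative answer, and that this remains so when cliques are replaced by members of a much wider class.

For a graph $Q$ and $U\subseteq V(Q)$, let $e(U)$ be the number of edges spanned by $U$. If $Q$ contains a cycle, then its \emph{$2$-density} is
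\[
m_2(Q):=\max_{U\subseteq V(Q),\ |U|\ge3}\frac{e(U)-1}{|U|-2}>1 .
\]
For a tree $Q$ we set $m_2(Q):=1$.

\begin{definition}
Let $Q$ be a connected graph containing a cycle. A set $U$ attaining the above maximum is called \emph{densest}, and $t(Q)$ denotes the largest size of a densest set. We call $Q$ \emph{focused} if it has exactly one densest set of size $t(Q)$.
\end{definition}

A graph with a cycle is focused whenever it is \emph{$2$-balanced}, that is, whenever its whole vertex set is densest. This covers cliques, cycles and complete bipartite graphs other than stars. The graphs $K_t\cdot K_2$ and all connected unicyclic graphs are focused as well.

\begin{theorem}[Main result]\label{thm:main}
Let $r\ge2$, let $H_1,\ldots,H_r$ be focused graphs, and let $F_1,\ldots,F_q$ be arbitrary connected graphs with at least two edges each. If
\[
(H_1,\ldots,H_r)\sim(F_1,\ldots,F_q),
\]
then $q=r$ and, after reordering, $F_i\cong H_i$ for every $i\in[r]$.
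\end{theorem}

The case $r=2$ and $H_1=H_2=K_t$ answers Question~\ref{q:clique}, which is trivial for $t=2$. The example from~\cite{BL} shows that the graphs $F_i$ have to be connected. Theorem~\ref{thm:BCGR} shows that trees cannot be admitted among the $H_i$, since the partner of a tree need not be determined. The tree itself is determined, and this answers Question~\ref{q:tree}.

\begin{theorem}\label{thm:tree}
Let $H$ be a focused graph and let $T$ be a tree. Every pair of connected graphs that is equivalent to $(H,T)$ consists of a graph containing a cycle and a copy of $T$.
\end{theorem}

We believe that trees are the only source of non-trivial equivalences between tuples of connected graphs.

\begin{conjecture}\label{conj}
Theorem~\ref{thm:main} holds whenever $H_1,\ldots,H_r$ are connected graphs containing cycles.
\end{conjecture}

The reasoning behind Theorem~\ref{thm:main} is as follows. Suppose that $F_1$ is $H_1$ with a pendant edge. As in~\cite{FGLPS}, we look for a graph $G\to\bH$ with a colouring in which every copy of $H_1$ in colour $1$ is a whole component of that colour. An adversary may try to make this colouring $\bH$-free by recolouring one edge $uv$ of each such copy, and then repairing the damage by recolouring a few edges at $u$ and $v$. This is how Theorem~\ref{thm:BCGR} is proved. We attach so many nearly complete copies of the other $H_j$ to $uv$ that a repair has to recolour a large star, and we arrange for that star to complete a monochromatic copy in turn.

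For this to work, the colours of all edges away from the copies of $H_1$ have to be prescribed. Colours are traditionally prescribed with the signal senders of Burr, Erd\H{o}s and Lov\'asz~\cite{BEL}. Attaching a sender may, however, create copies of a graph of low connectivity, and we know nothing about the $F_i$ beyond connectedness. We therefore prove a precolouring theorem, Theorem~\ref{thm:tech}, in which all auxiliary structure in colour $i$ is locally too sparse to contribute to a densest set of $F_i$.

Section~\ref{sec:tech} states Theorem~\ref{thm:tech} and Section~\ref{sec:amalg} proves it. Section~\ref{sec:aux} contains two constructions, from which Theorems~\ref{thm:main} and~\ref{thm:tree} are deduced in Section~\ref{sec:proofs}. In Section~\ref{sec:conclude} we return to Conjecture~\ref{conj}.

\section{Main technical result}\label{sec:tech}

Let $\bH=(H_1,\ldots,H_r)$ and $\bF=(F_1,\ldots,F_q)$ be tuples of connected graphs. Assume that $F_1,\ldots,F_s$ contain cycles and that the remaining members of $\bF$ are trees. For $i\in[s]$ put
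\[
\lambda_i:=m_2(F_i)\qquad\text{and}\qquad t_i:=t(F_i),
\]
and fix an integer $L\ge3$ that bounds the order of every graph in both tuples. Three notions are needed to state the result.

\medskip
\noindent\textsc{Patterns.}
A \emph{pattern} is a graph $S$ in which each edge $x$ has a \emph{type} $\chi(x)\in\{0,1,\ldots,s\}$. Types record the colouring that we intend, and the word \emph{colour} refers to an arbitrary colouring. The components of the graph formed by the edges of type $0$ are called \emph{islands}. An edge is \emph{remote} if neither of its ends lies in an island.

\medskip
\noindent\textsc{Tightness.}
For $i\in[s]$ and $U\subseteq V(S)$, let $e_i(U)$ count the edges of type $i$ spanned by $U$, and set
\[
f_i(U):=\lambda_i(|U|-2)+1-e_i(U).
\]
The set $U$ is \emph{$i$-tight} if $3\le|U|\le L$ and $f_i(U)=0$. It is \emph{tight} if it is $i$-tight for some $i\in[s]$.

\medskip
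\noindent\textsc{Admissibility.}
A pattern is \emph{admissible} if it has the following properties.
\begin{enumerate}
\item[(A.1)] $f_i(U)\ge0$ whenever $i\in[s]$ and $2\le|U|\le L$.
\item[(A.2)] Every $i$-tight set has fewer than $t_i$ vertices and spans only edges of type $i$.
\item[(A.3)] For every island $K$ there is an $i\in[q]$ such that $K$ contains no copy of $F_i$ and no edge of type $i$ meets $K$.
\end{enumerate}

\begin{observation}\label{obs:free}
Every admissible pattern has an $\bF$-free colouring.
\end{observation}

\begin{proof}
Colour each island with the index provided by (A.3), and every other edge with its type. As $F_i$ is connected, (A.3) implies that a copy of $F_i$ in colour $i$ consists of edges of type $i$. Then $i\in[s]$, and a largest densest set $U$ of this copy has $|U|=t_i$ and $f_i(U)\le0$. This contradicts (A.1) or (A.2).
\end{proof}

\begin{theorem}[Main technical result]\label{thm:tech}
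Suppose that $\bH\sim\bF$. Then exactly $s$ members of $\bH$ contain a cycle, and $\bH$ can be reordered so that the following hold.
\begin{enumerate}
\item[(T.1)] $m_2(H_i)=\lambda_i$ and $t(H_i)=t_i$ for every $i\in[s]$.
\item[(T.2)] Every admissible pattern has an $\bH$-free colouring in which the colour of each remote edge equals its type.
\end{enumerate}
\end{theorem}

\begin{remark}
No graph in Theorem~\ref{thm:tech} is assumed to be focused. In particular, the multiset of the pairs $(m_2(Q),t(Q))$, taken over the members $Q$ containing a cycle, is an invariant of Ramsey equivalence for all tuples of connected graphs.
\end{remark}

\section{A Ne\v{s}et\v{r}il--R\"odl type amalgamation argument}\label{sec:amalg}

This section proves Theorem~\ref{thm:tech}. As in the partite construction~\cite{NR}, we repeatedly glue copies of a pattern along a Ramsey system. The systems come from the girth Ramsey theorem of Reiher and R\"odl~\cite{RR}.

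A hypergraph is \emph{linear} if any two of its edges share at most one vertex. A family of copies of a hypergraph is a \emph{forest of copies} if it has an enumeration $\Phi_1,\ldots,\Phi_n$ in which every set $V(\Phi_j)\cap\bigcup_{h<j}V(\Phi_h)$ either has at most one element, or is an edge of $\Phi_j$ and of some earlier member. We use the theorem in its ordered form.

\begin{theorem}[{\cite{RR}, see~\cite[Theorem~3.1]{RRS}}]\label{thm:girth}
For every ordered linear $k$-uniform hypergraph $\Phi$ and all positive integers $a$ and $\ell$, there are an ordered linear $k$-uniform hypergraph $\Gamma$ and a family $\cS$ of induced ordered copies of $\Phi$ in $\Gamma$ such that
\begin{enumerate}
\item[(G.1)] every $a$-colouring of $E(\Gamma)$ makes some member of $\cS$ monochromatic;
\item[(G.2)] any $\ell$ or fewer members of $\cS$ belong to a subfamily of $\cS$ that is a forest of copies.
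\end{enumerate}
\end{theorem}

We always take $\ell=L^2$, and we discard the vertices and edges of $\Gamma$ that lie in no member of $\cS$.

We begin with two facts about densities. Given a graph and $\lambda>1$, put $f(U):=\lambda(|U|-2)+1-e(U)$. Suppose that $|U|\ge3$ and that $U$ does not induce a $2$-connected graph. Then $U=U_1\cup U_2$, where $|U_1|,|U_2|\ge2$, $|U_1\cap U_2|=1$, and each edge in $U$ lies in $U_1$ or in $U_2$. Hence $f(U)=f(U_1)+f(U_2)+\lambda-1$, and induction on $|U|$ yields the following.

\begin{observation}\label{obs:2conn}
If $f\ge0$ on all sets of at most $n$ vertices that induce $2$-connected graphs, then $f(U)\ge0$ whenever $2\le|U|\le n$. In that case every $U$ with $3\le|U|\le n$ and $f(U)=0$ induces a $2$-connected graph. In particular, densest sets induce $2$-connected graphs.
\end{observation}

\begin{lemma}\label{lem:forest}
Every connected graph $Q$ with a cycle contains a forest that has an edge inside every densest set of $Q$.
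\end{lemma}

\begin{proof}
Define $f$ with $\lambda:=m_2(Q)$. By induction on $|W|$ we find, for each $W\subseteq V(Q)$, a forest in $Q[W]$ with an edge inside every densest set contained in $W$. We may assume that $|W|\ge3$. Since $e(W)<\lambda|W|$, some $u\in W$ has degree less than $2\lambda$ in $Q[W]$. Let $\mathcal D$ be the family of densest sets $U$ with $u\in U\subseteq W$. If $\mathcal D$ is empty, then the forest for $W\setminus\{u\}$ will do. Otherwise it suffices to find an edge at $u$ that lies in all members of $\mathcal D$, and to add it to that forest.

For $U\in\mathcal D$, the inequality $f(U\setminus\{u\})\ge0$ shows that $u$ has at least $\lambda$ neighbours in $U$. So any two members of $\mathcal D$ share an edge at $u$. For any sets $U_1$ and $U_2$ we have
\[
f(U_1\cup U_2)+f(U_1\cap U_2)=f(U_1)+f(U_2)-e(U_1\setminus U_2,\,U_2\setminus U_1).
\]
Thus if $U_1,U_2\in\mathcal D$, then $U_1\cup U_2\in\mathcal D$, no edge joins $U_1\setminus U_2$ to $U_2\setminus U_1$, and $U_1\cap U_2$ either belongs to $\mathcal D$ or is an edge at $u$.

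If $\mathcal D$ is closed under intersection, take any edge at $u$ in its smallest member. Otherwise some $U_1,U_2\in\mathcal D$ intersect in an edge $uv$. Suppose that some $U\in\mathcal D$ misses $v$. Then $U\cap(U_1\cup U_2)$ contains a neighbour of $u$ from $U_1\setminus U_2$ and one from $U_2\setminus U_1$. It is therefore a densest set with cut vertex $u$, contrary to Observation~\ref{obs:2conn}. So $uv$ is the required edge.
\end{proof}

It is a standard fact that gluing two graphs along an edge does not increase the $2$-density. We need a weighted form of this, as we also glue along edges whose type is not the one being counted. An \emph{$i$-weighting} of a pattern $S$ is a function $b\colon E(S)\to[0,1]$ that equals $1$ on the edges of type $i$ and satisfies
\begin{equation}\label{eq:weight}
b(U):=\sum_{x\subseteq U}b(x)\le\lambda_i(|U|-2)+1\qquad\text{whenever }2\le|U|\le L .
\end{equation}
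Property (A.1) says precisely that $S$ has an $i$-weighting for each $i\in[s]$. We say that $S=S_1\cup S_2$ is \emph{glued} from the patterns $S_1$ and $S_2$ if $V(S_1)\cap V(S_2)$ either has at most one element, or is an edge $x$ that belongs to both and has the same type in both. The conditions on $x$ below are void in the first case.

\begin{lemma}\label{lem:glue}
Let $S$ be glued from $S_1$ and $S_2$, and let $b_1$ and $b_2$ be $i$-weightings of these with $b_1(x)+b_2(x)\ge1$.
\begin{enumerate}
\item[(a)] The function $b$ with $b(x)=b_1(x)+b_2(x)-1$, which agrees with $b_1$ and $b_2$ on all other edges, is an $i$-weighting of $S$.
\item[(b)] Suppose that the $i$-tight sets of $S_1$ span only edges of type $i$, that $b_2(x)=1$, and that $x$ lies in no $i$-tight set of $S_2$. Then every $i$-tight set of $S$ lies in $S_1$ or in $S_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to consider sets $U$ with $|U|\le L$ that lie in neither pattern. Put $U_h:=U\cap V(S_h)$. If $U_1\cap U_2=\emptyset$, then $b(U)\le\lambda_i(|U_1|-1)+\lambda_i(|U_2|-1)=\lambda_i(|U|-2)$. If $|U_1\cap U_2|=1$, then $|U_1|,|U_2|\ge2$ and $b(U)\le\lambda_i(|U|-3)+2$. In both cases~\eqref{eq:weight} is strict, so $U$ is not $i$-tight.

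In the remaining case $U_1\cap U_2=x$ and $|U_1|,|U_2|\ge3$. Then $b(U)=b_1(U_1)+b_2(U_2)-1$, which gives~\eqref{eq:weight}. Now assume the hypotheses of (b). If $\chi(x)=i$, then $f_i(U)=f_i(U_1)+f_i(U_2)$ and $f_i(U_2)>0$. If $\chi(x)\ne i$, then $f_i(U)=f_i(U_1)+f_i(U_2)-1$, where $f_i(U_1)>0$ and $f_i(U_2)\ge b_2(x)=1$. Either way $f_i(U)>0$.
\end{proof}

For an edge $x$ of an admissible pattern, let the \emph{slack} $\sigma_i(x)$ be the largest value that an $i$-weighting takes at $x$. Thus $\sigma_i(x)=1$ if $\chi(x)=i$, and otherwise
\[
\sigma_i(x)=\min\{f_i(U): x\subseteq U,\ |U|\le L\}.
\]
In particular, $\sigma_i(x)=1$ if the pattern has no edge of type $i$. The edge $x$ is \emph{safe} if it is remote, lies in no tight set, and has $\sigma_i(x)=1$ for all $i\in[s]$.

Let $\pi\colon[s]\to[r]$ be a map. A colouring \emph{obeys $\pi$} on a set of remote edges if each edge $x$ of this set has colour $\pi(\chi(x))$. We call $\pi$ \emph{refutable} if there are an admissible pattern $S$ and a set $O$ of safe edges of $S$ such that no $\bH$-free colouring of $S$ obeys $\pi$ on $O$.

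The next proof applies Theorem~\ref{thm:girth} once for each type. Repeated applications of this theorem to edge-partitioned graphs also appear in~\cite{BMRRSS}.

\begin{lemma}\label{lem:canonical}
If $\bH\sim\bF$, then some map $\pi\colon[s]\to[r]$ is not refutable.
\end{lemma}

\begin{proof}
Suppose otherwise, and let $(S,O)$ be the disjoint union of witnesses for all maps $\pi$. By Lemma~\ref{lem:glue}, $S$ is admissible and the edges of $O$ are safe.

Fix a type $c$ that occurs in $O$, and let $\Phi$ be the graph formed by the edges of type $c$ in $O$, ordered arbitrarily. Apply Theorem~\ref{thm:girth} with $r$ colours. Extend each member of $\cS$ to a copy of $S$, using new vertices outside $\Phi$. Let $S'$ be the union of these copies, and let $O'$ be the union of their copies of $O$.

The copies of $S$ corresponding to a forest of copies in $\cS$ are glued one at a time, each along at most one vertex or along an edge of $O'$. By (G.2) this shows that no pair of vertices receives two types. We claim that at each step the union satisfies (A.1) and (A.2), and its edges from $O'$ are safe. Indeed, the gluing edge is safe on both sides, so Lemma~\ref{lem:glue}(b) shows that no new tight set appears. To see that an edge $o\in O'$ keeps $\sigma_i(o)=1$, apply Lemma~\ref{lem:glue}(a) with weight $1$ at $o$ on a side containing $o$, and weight $1$ at the gluing edge on the other side.

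Any $L$ vertices of $S'$ and the edges between them are covered by at most $L^2$ copies of $S$. By (G.2), the conclusions about $f_i$, tight sets and slack therefore hold in $S'$. Only ends of remote edges were identified, so the islands and the edges meeting them are as in $S$. Hence $S'$ is admissible and the edges of $O'$ are safe. By (G.1), every $r$-colouring of $S'$ has a copy of $S$ in which the edges of type $c$ in $O$ have a single colour.

Perform this step for each type in turn, always on the pair just constructed, and let $G$ be the final pattern. Tracing the steps backwards, we find in every $r$-colouring of $G$ a copy of $S$ on whose set $O$ the colour depends only on the type. The colouring obeys some $\pi$ there, so it is not $\bH$-free. Thus $G\to\bH$, whereas $G\not\to\bF$ by Observation~\ref{obs:free}.
\end{proof}

The main step is to prescribe the colours of edges that are not safe. Write $\kappa_j:=m_2(H_j)$.

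\begin{lemma}\label{lem:force}
Let $\pi\colon[s]\to[r]$ and $C\subseteq D\subseteq[s]$ satisfy the following.
\begin{enumerate}
\item[(i)] $\pi$ is injective on $C$, and $\kappa_{\pi(c)}=\lambda_c$ for all $c\in C$.
\item[(ii)] If $j\in[r]\setminus\pi(C)$, then $\kappa_j<\lambda_c$ for all $c\in C$, and $\kappa_j\le\lambda_i$ for all $i\in D$.
\end{enumerate}
Let $S$ be an admissible pattern with types in $D\cup\{0\}$. Let $O$ be a set of safe edges, and let $X$ be a set of remote edges with types in $C$. If no $\bH$-free colouring of $S$ obeys $\pi$ on $O\cup X$, then $\pi$ is refutable.
\end{lemma}

\begin{proof}
There is nothing to prove if $X=\emptyset$ or $r=1$. Otherwise we construct a new triple $(S',O',X')$ satisfying the same hypotheses, and then show that repeating the construction eventually makes the third set empty.

\smallskip
\noindent\emph{The construction.}
A \emph{task} is a pair $(x,j)$ with $x\in X$ and $j\in[r]\setminus\{\pi(c)\}$, where $c=\chi(x)$. Its \emph{connector} is a copy of $H_j$ with a distinguished non-empty set $M$ of edges of type $c$, defined as follows.
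\begin{itemize}
\item If $j\notin\pi(C)$, then $M$ consists of all edges.
\item If $j=\pi(d)$ with $d\in C$, then $M$ is the forest from Lemma~\ref{lem:forest}, and the other edges have type $d$. Note that $d\ne c$.
\end{itemize}
By (i), (ii) and the choice of $M$, a connector has no tight set. For each $i\in D$, the indicator function of $M$ together with the edges of type $i$ is an $i$-weighting of the connector. Indeed, either its support is a forest or $\kappa_j\le\lambda_i$. We call this weighting \emph{standard}. The standard $i$-weighting of $S$ is the indicator function of its edges of type $i$.

Let $W$ be the set of ends of the edges in $X$. Order $W$ and put $k:=|W|$. For each task $(x,j)$, take the graph formed by $M$ and enlarge each of its edges to a $k$-set using new vertices. Order the vertices so that in every such $k$-set the two original vertices occupy the positions that the ends of $x$ have in $W$. This is possible because each new vertex lies in only one $k$-set. Let $\Phi$ be the disjoint union of these linear hypergraphs over all tasks. Apply Theorem~\ref{thm:girth} to $\Phi$, with the tasks as colours.

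On each edge of $\Gamma$ place a copy of $S$, called a \emph{brick}, by identifying $W$ with that edge in order and using new vertices otherwise. On each member of $\cS$ place, for each task, a copy of its connector on the corresponding copy of $M$, again using new vertices otherwise. Each edge of this copy of $M$ is then the copy of $x$ in a brick, and distinct edges belong to distinct bricks. Let $S'$ be the union of all bricks and connectors. The edges of connectors outside their sets $M$ are called \emph{new}.

\smallskip
\noindent\emph{Admissibility.}
Consider the bricks and connectors that belong to a forest of copies in $\cS$. They can be assembled by gluing, as follows. Suppose that the next copy of $\Phi$ meets the earlier ones in an edge of $\Gamma$. The brick on that edge is already present. We glue the connector of the relevant component of $\Phi$ to it along an edge of $M$, and then glue the other bricks of this component along the other edges of $M$. Every other component, and every copy of $\Phi$ meeting the earlier ones in at most one vertex, is assembled separately in the same way and then glued along at most one vertex. By (G.2), it follows that $S'$ is a well-defined pattern, that bricks are edge-disjoint, and that each new edge lies in a single connector and in no brick.

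Fix $i\in D$; other types in $[s]$ do not occur. Suppose that every brick and connector $N$ in this assembly is given an $i$-weighting $b_N$ such that
\begin{equation}\label{eq:sum}
b(y):=1-\sum_{N\ni y}\bigl(1-b_N(y)\bigr)\ge0\qquad\text{for every edge }y .
\end{equation}
Repeated use of Lemma~\ref{lem:glue}(a) shows that $b$ is then an $i$-weighting of the union. The standard weightings satisfy~\eqref{eq:sum}. Moreover, at each gluing along an edge, on one of the two sides that edge lies in no brick. On that side it has weight $1$ and, inductively, lies in no tight set. So by Lemma~\ref{lem:glue}(b), every $i$-tight set of the union lies in a brick.

As before, (G.2) transfers these conclusions to $S'$, which thus satisfies (A.1) and (A.2). Identifications and new edges involve only copies of $W$ and new vertices of connectors. Hence (A.3) holds as well, and the new edges are remote.

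\smallskip
\noindent\emph{Slack.}
We bound the slack in $S'$ by changing some of the standard weightings while keeping~\eqref{eq:sum}. By (G.2), it is again enough to do so in forests of copies. The copy of an edge $o\in O$ in a brick is safe in $S'$, since this brick may be given a weighting with value $1$ at $o$.

Now let $y$ be a new edge of type $d$ in a connector of the task $(x,j)$, and let $c=\chi(x)$. We claim that, with $\sigma_i(x)$ measured in $S$ and $\sigma_i(y)$ in $S'$,
\begin{align}
\sigma_i(y)&=1&&\text{if }\lambda_i\ge\lambda_d,\label{eq:high}\\
\sigma_i(y)&\ge\min\{1,\sigma_i(x)+\eps\}&&\text{if }i\notin\{c,d\},\label{eq:gain}
\end{align}
where $\eps:=\min_{h\in[s]}\lambda_h-1>0$. Both are trivial for $i\notin D$. For~\eqref{eq:high}, give weight $1$ to all edges of this connector. For~\eqref{eq:gain}, put $\sigma:=\sigma_i(x)$. Give each brick that shares an edge with this connector an $i$-weighting with value $\sigma$ at $x$. On the connector, use weight $1-\sigma$ on $M$, weight $\min\{1,\sigma+\eps\}$ at $y$, and weight $0$ elsewhere. This is an $i$-weighting, because $M$ is a forest and so a set of $n\ge3$ vertices has weight at most
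\[
(1-\sigma)(n-1)+\sigma+\eps\le n-1+\eps\le\lambda_i(n-2)+1 .
\]
Condition~\eqref{eq:sum} holds, and~\eqref{eq:gain} follows.

\smallskip
\noindent\emph{Colourings.}
Let $O'$ consist of the copies of $O$ in all bricks together with the safe new edges. Let $X'$ consist of the remaining new edges. Suppose that an $\bH$-free colouring of $S'$ obeys $\pi$ on $O'\cup X'$. By hypothesis, for every brick there is a task $(x,j)$ such that its copy of $x$ has colour $j$. Label the corresponding edge of $\Gamma$ with such a task. By (G.1), all edges of some member of $\cS$ have the same label $(x,j)$. In its connector for this task, the edges of $M$ have colour $j$, and so do the new edges, since they obey $\pi$. This is a copy of $H_j$ in colour $j$, a contradiction. So $(S',O',X')$ satisfies the hypotheses of the lemma.

\smallskip
\noindent\emph{Termination.}
Repeat the construction to obtain sets $X_0=X,X_1,X_2,\ldots$, and put $p:=\lceil1/\eps\rceil$. Suppose that $X_{sp}$ is reached and contains an edge $x_{sp}$. For $n=sp,\ldots,1$, let $x_{n-1}\in X_{n-1}$ be the edge of the task that produced $x_n$.

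Let $n\ge p$. The edge $x_n$ is remote and lies in no tight set, yet it is not safe. Hence $\sigma_i(x_n)<1$ for some $i$. By~\eqref{eq:high} we have $\lambda_i<\lambda_{\chi(x_n)}$. By~\eqref{eq:gain}, $i$ is the type of one of $x_{n-p},\ldots,x_{n-1}$, for otherwise the slack would have reached $1$. So by going back at most $p$ steps we find a type of strictly smaller density. Starting from $n=sp$ we can do this $s$ times, which is impossible with only $s$ types. Hence some $X_n$ is empty, and $\pi$ is refutable.
\end{proof}

For the rest of this section, order the tuples so that $\kappa_1\ge\cdots\ge\kappa_r$ and $\lambda_1\ge\cdots\ge\lambda_s$.

\begin{lemma}\label{lem:inj}
Let $m\in[s]$ be such that $\kappa_i=\lambda_i$ for all $i<m$, and $\kappa_j\le\lambda_m$ for all $j\in[r]$ with $j\ge m$. If $\pi$ is not refutable, then it is injective on $[m]$ and $\kappa_{\pi(i)}=\lambda_i$ for all $i\in[m]$.
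\end{lemma}

\begin{proof}
If $\kappa_{\pi(i)}<\lambda_i$, then a copy of $H_{\pi(i)}$ of type $i$ is admissible and all its edges are safe, so it refutes $\pi$. Hence $\kappa_{\pi(i)}\ge\lambda_i$ for all $i$. Let $k\le m$ be maximal such that $\pi$ is injective on $[k]$. Since
\[
\sum_{i\le k}\kappa_{\pi(i)}\le\sum_{i\le k}\kappa_i\le\sum_{i\le k}\lambda_i ,
\]
we have $\kappa_{\pi(i)}=\lambda_i$ for all $i\le k$. It remains to show that $k=m$.

Suppose that $h:=k+1\le m$, so that $\pi(h)=\pi(i)$ for some $i\le k$. Let $S$ be a copy of $H_{\pi(i)}$ in which the forest $M$ from Lemma~\ref{lem:forest} has type $h$ and the other edges have type $i$. This pattern is admissible and has no tight set, and no $\bH$-free colouring obeys $\pi$ on all its edges. The constant function $1$ is an $i$-weighting, so the edges of $M$ are safe. If $\lambda_h=\lambda_i$, then it is an $h$-weighting too. In that case all edges are safe and $\pi$ is refutable.

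Assume then that $\lambda_h<\lambda_i$. Put $C:=\{c:\lambda_c>\lambda_h\}\subseteq[k]$ and $D:=C\cup\{h\}$. Any $j$ with $\kappa_j>\lambda_h$ satisfies $j<m$ and hence lies in $C$. There are thus at most $|C|$ such indices, and they make up $\pi(C)$. So Lemma~\ref{lem:force} applies with $O=M$ and $X=E(S)\setminus M$, and again $\pi$ is refutable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Suppose that the list of those $\kappa_j$ exceeding $1$ differs from $(\lambda_1,\ldots,\lambda_s)$. After interchanging $\bH$ and $\bF$ if necessary, there is an $m\in[s]$ with $\kappa_i=\lambda_i$ for $i<m$ and $\kappa_j<\lambda_m$ for all $j\in[r]$ with $j\ge m$. Lemmas~\ref{lem:canonical} and~\ref{lem:inj} then give $m$ indices $j$ with $\kappa_j\ge\lambda_m$, a contradiction. So the two lists agree, and the graphs $H_j$ with $j>s$ are trees.

By Lemma~\ref{lem:canonical}, fix a map $\pi$ that is not refutable. By Lemma~\ref{lem:inj}, it is a permutation of $[s]$ with $\kappa_{\pi(i)}=\lambda_i$. Reorder $\bH$ so that $\pi$ becomes the identity. Now (T.2) follows from Lemma~\ref{lem:force}, applied with $C=D=[s]$, with $O=\emptyset$, and with $X$ the set of all remote edges.

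If $t(H_i)<t_i$, then a copy of $H_i$ of type $i$ is an admissible pattern violating (T.2). So $t(H_i)\ge t_i$ for all $i\in[s]$. The same argument with the tuples interchanged gives $\sum_{i\le s}t_i\ge\sum_{i\le s}t(H_i)$, and (T.1) follows.
\end{proof}

\section{Auxiliary results for focused graphs and trees}\label{sec:aux}

Both constructions in this section use the theorem of Erd\H{o}s and Hajnal~\cite{EH} that for every $k\ge2$ there are $k$-uniform hypergraphs whose girth and chromatic number are both arbitrarily large. Here a hypergraph has girth greater than $g$ if its vertex--edge incidence graph has no cycle of length at most $2g$. The first lemma keeps the notation of Section~\ref{sec:tech}.

\begin{lemma}\label{lem:island}
Suppose that $r=s\ge2$, that $H_1,\ldots,H_r$ are focused, and that \emph{(T.1)} holds. For every connected graph $K$ with at least one edge and every $J\subseteq[r]$, there is a pattern $S$ satisfying \emph{(A.1)} and \emph{(A.2)} such that
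\begin{enumerate}
\item[(a)] $K$ is the only island, and every other edge meeting $K$ has its type in $J$;
\item[(b)] if an $\bH$-free colouring of $S$ gives every remote edge its type, then no edge of $K$ has its colour in $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $j\in[r]$, fix an edge $u_jv_j$ inside the largest densest set of $H_j$, and let $d_j\ge2$ be the degree of $u_j$ in $H_j$. As $H_j$ is focused,
\begin{equation}\label{eq:small}
\text{every densest set of $H_j$ that misses $u_j$ or $v_j$ has fewer than $t_j$ vertices.}
\end{equation}
The edges of $H_j$ with exactly one end in $\{u_j,v_j\}$ are called its \emph{ports}.

Give the edges of $K$ type $0$, and do the following for each $e\in E(K)$ and each $c\in J$. A \emph{label} is a pair $(p,j)$, where $p$ is a port of $H_c$ and $j\in[r]\setminus\{c\}$. Take a hypergraph $\Lambda$ of uniformity $\sum_{(p,j)}d_j$ whose girth exceeds $L$ and whose chromatic number exceeds the number of labels. For each vertex of $\Lambda$, add a copy of $H_c$, called a \emph{wing}. Its edge $u_cv_c$ is identified with $e$, always with the same orientation. Its other vertices are new, and its other edges have type $c$.

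Split each edge of $\Lambda$ into disjoint groups, one of size $d_j$ for each label $(p,j)$. The copies of $p$ in the $d_j$ wings of such a group form a star with centre in $K$. Add a copy of $H_j-u_j$ of type $j$, called a \emph{cap}, in which the neighbours of $u_j$ are the leaves of this star and all other vertices are new. The cap and the star together form a copy of $H_j$. This completes the construction of $S$.

Caps are disjoint from $K$, so (a) holds. A cap has at most one vertex in each wing, and two caps share at most one vertex because $\Lambda$ is linear. Hence all wings and caps are induced subgraphs of $S$.

To prove (b), suppose that in such a colouring an edge $e$ of $K$ has colour $c\in J$. No wing for $(e,c)$ is entirely of colour $c$, so each has a port $p$ of some colour $j\ne c$. Assign the label $(p,j)$ to this wing. All wings in some edge of $\Lambda$ receive the same label $(p,j)$. The star and the cap of the corresponding group then form a copy of $H_j$ in colour $j$, a contradiction.

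It remains to verify (A.1) and (A.2) for a given type $j$. Let $S_j$ be the union of $K$ and the wings of type $j$. The constant function $1$ is a $j$-weighting of each such wing, so its edge in $K$ lies in no $j$-tight set of the wing. By Lemma~\ref{lem:glue}, $S_j$ has a $j$-weighting and each of its $j$-tight sets lies in a wing.

All other edges of type $j$ belong to caps of type $j$. These are vertex-disjoint from $S_j$, since they are attached to wings of other types. Every cycle of length at most $L$ formed by edges of caps lies in a single cap. Indeed, otherwise consecutive caps along the cycle would belong to distinct edges of the same hypergraph $\Lambda$, and each cap would be entered and left through distinct wings. This would give a closed non-backtracking walk of length at most $2L$ in the incidence graph of $\Lambda$.

Consequently every $2$-connected graph of type $j$ on at most $L$ vertices lies in $S_j$ or in one cap. Observation~\ref{obs:2conn} now gives (A.1), and shows that every $j$-tight set lies in a wing or a cap of type $j$. Such a set is a densest set of $H_j$ that misses $u_j$ or $v_j$. It therefore spans only edges of type $j$, and~\eqref{eq:small} gives (A.2).
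\end{proof}

\begin{lemma}\label{lem:tree}
Let $A$ be a connected graph containing a cycle, and suppose that some matching $M$ of $A$ has an edge inside every densest set of size $t(A)$. Let $B$ be a tree with at least one edge, and let $L\ge v(A)$. Then there is a graph $G\to(A,B)$ with a red/blue colouring in which every blue component is a copy of $B$, and there is no connected red graph $Q$ with $v(Q)\le L$, $m_2(Q)=m_2(A)$ and $t(Q)=t(A)$.
\end{lemma}

\begin{proof}
Take a hypergraph $\Lambda$ of uniformity $e(B)(v(A)-|M|)$, with girth greater than $L^2$ and chromatic number greater than $2e(B)v(B)^2$. Replace its vertices by disjoint copies of $B$. Split each edge of $\Lambda$ into groups of size $v(A)-|M|$, one for each $e\in E(B)$. On the group for $e$ place a copy of $A$ as follows. The edges of $M$ are the copies of $e$ in $|M|$ of the trees, and the other vertices of $A$ lie one in each remaining tree. Let $G$ be the resulting graph.

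Consider a red/blue colouring of $G$ with no blue $B$. A $B$-free graph on $N\ge1$ vertices has fewer than $v(B)N$ edges, so any $n$ of the trees span fewer than $v(B)^2n$ blue edges. Hence the trees can be partitioned greedily into $2v(B)^2$ classes so that no blue edge joins two trees of the same class. Label each tree with its class and with an edge $e\in E(B)$ that is red in it. In some edge of $\Lambda$ all labels agree, and the copy of $A$ on its group for $e$ is red. Thus $G\to(A,B)$.

Now colour the trees blue and all other edges red. View $G$ as a pattern in which blue edges have type $0$ and red edges have type $1$, with $\lambda_1=m_2(A)$. Suppose that there is a red graph $Q$ as in the statement. Its edges lie in at most $L^2$ of the copies of $A$ that we placed. By the girth condition, the incidence graph between these copies and the trees they meet is a forest. So they can be glued one at a time, along at most one vertex or along an edge of $M$.

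Use weight $1$ on the copies of $A$ and weight $0$ on the trees. At each gluing along an edge, consider the side that does not include the tree containing it. On that side the edge has weight $1$, and so, being of type $0$, it lies in no $1$-tight set. By Lemma~\ref{lem:glue}, a largest densest set of $Q$ is $1$-tight and lies in a single copy of $A$. It is then a densest set of $A$ of size $t(A)$ that contains no edge of $M$, a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:tree}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:tech}, exactly $s=r$ members of $\bF$ contain a cycle, and we may order the tuples so that (T.1) and (T.2) hold.

\smallskip
\noindent\textbf{No trees.}
Suppose that $q>r$, so that $F_q$ is a tree with at least two edges. Apply Lemma~\ref{lem:island} with $K=K_2$ and $J=[r]$. The resulting pattern satisfies (A.3) with the index $q$, so it is admissible. In the colouring provided by (T.2), the edge of $K$ can have no colour in $[r]$, which is absurd. Hence $q=r$.

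\smallskip
\noindent\textbf{Containment.}
Suppose that for some $i$ the graph $H_i$ contains no copy of $F_i$. Apply Lemma~\ref{lem:island} with $K=H_i$ and $J=[r]\setminus\{i\}$. No edge of type $i$ meets $K$, so the pattern is admissible. In the $\bH$-free colouring provided by (T.2), all edges of $K$ have colour $i$, a contradiction. Hence $F_i\subseteq H_i$ for every $i\in[r]$.

\smallskip
\noindent\textbf{Equality.}
By (T.1), every largest densest set of $F_i$ is also a largest densest set of $H_i$. So each $F_i$ is focused, and the argument above applies with the tuples interchanged. It yields $\sum_i e(H_i)\le\sum_i e(F_i)$. Thus $F_i$ contains all edges of $H_i$ for every $i$. Since $H_i$ is connected, $F_i\cong H_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
By Theorem~\ref{thm:tech}, the equivalent pair can be written as $(F,T')$, where $T'$ is a tree, $m_2(F)=m_2(H)$ and $t(F)=t(H)=:t$.

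\smallskip
\noindent\textbf{Blocks of $F$.}
Take a $v(H)$-uniform hypergraph with girth greater than $v(F)$ and chromatic number greater than $v(T)$, and place a copy of $H$ on each of its edges. Every $T$-free graph is $v(T)$-colourable. So in any red/blue colouring of the resulting graph with no blue $T$, one of these copies of $H$ is red. This graph is therefore Ramsey for $(H,T)$, hence also for $(F,T')$, and in particular it contains $F$. By the girth condition, each block of $F$ lies in a single copy of $H$. Since $H$ is focused, each block contains at most one densest set of $F$ of size $t$. By Observation~\ref{obs:2conn}, each such set lies in a block.

\smallskip
\noindent\textbf{Matchings.}
Fix a root vertex of $F$, and let the \emph{base} of a block be its vertex closest to the root. In each densest set of size $t$, choose an edge that avoids the base of its block. This is possible because the set induces a $2$-connected graph. Every vertex is a non-base vertex of at most one block, so the chosen edges form a matching. Thus $F$ satisfies the hypothesis of Lemma~\ref{lem:tree}. So does $H$, with a matching consisting of one edge.

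\smallskip
\noindent\textbf{Comparing the trees.}
Apply Lemma~\ref{lem:tree} to $(A,B)=(H,T)$ with $L=\max\{v(H),v(F)\}$. The graph obtained is Ramsey for $(F,T')$, and the colouring provided has no red $F$. It therefore has a blue $T'$, which gives $T'\subseteq T$. Applying the lemma to $(A,B)=(F,T')$ gives $T\subseteq T'$ in the same way. Hence $T'\cong T$.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

We have not proved Conjecture~\ref{conj}. Theorem~\ref{thm:tech} already holds in that generality, and the proof of Theorem~\ref{thm:main} needs focused graphs only for~\eqref{eq:small}. If $H_c$ has several largest densest sets, then a wing must use an edge of type $0$ in each of them. When these sets are adjacent or share vertices, as in a chain of triangles, this can force edges with both ends in islands. No cap can be attached to such edges without violating (A.3). A proof of the conjecture along these lines would therefore need a finer form of (A.2), one that records how the tight sets are placed relative to each other.

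\begin{thebibliography}{99}

\bibitem{ARU}
M.~Axenovich, J.~Rollin, and T.~Ueckerdt, \emph{Conditions on Ramsey nonequivalence}, J. Graph Theory \textbf{86} (2017); arXiv:1501.06320.

\bibitem{BMRRSS}
A.~Basu, E.~Mulrenin, C.~Reiher, V.~R\"odl, M.~Sales, and M.~Schacht, \emph{Ramsey sets which are not canonically Ramsey}, arXiv:2611.41764.

\bibitem{BL}
T.~F. Bloom and A.~Liebenau, \emph{Ramsey equivalence of $K_n$ and $K_n+K_{n-1}$}, Electron. J. Combin. \textbf{25} (2018), Paper 3.4.

\bibitem{BCGR}
S.~Boyadzhiyska, D.~Clemens, P.~Gupta, and J.~Rollin, \emph{Ramsey equivalence for asymmetric pairs of graphs}, SIAM J. Discrete Math. \textbf{38} (2024), 55--74. Numbering as in arXiv:2206.03898.

\bibitem{BEFRS}
S.~A. Burr, P.~Erd\H{o}s, R.~J. Faudree, C.~C. Rousseau, and R.~H. Schelp, \emph{Ramsey-minimal graphs for star-forests}, Discrete Math. \textbf{33} (1981), 227--237.

\bibitem{BEL}
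S.~A. Burr, P.~Erd\H{o}s, and L.~Lov\'asz, \emph{On graphs of Ramsey type}, Ars Combin. \textbf{1} (1976), 167--190.

\bibitem{CLR}
D.~Clemens, A.~Liebenau, and D.~Reding, \emph{On minimal Ramsey graphs and Ramsey equivalence in multiple colours}, Combin. Probab. Comput. \textbf{29} (2020); arXiv:1809.09232.

\bibitem{EH}
P.~Erd\H{o}s and A.~Hajnal, \emph{On chromatic number of graphs and set-systems}, Acta Math. Acad. Sci. Hungar. \textbf{17} (1966), 61--99.

\bibitem{FGLPS}
J.~Fox, A.~Grinshpun, A.~Liebenau, Y.~Person, and T.~Szab\'o, \emph{What is Ramsey-equivalent to a clique?}, J. Combin. Theory Ser. B \textbf{109} (2014), 120--133.

\bibitem{GLRR}
R.~Graham, T.~\L uczak, V.~R\"odl, and A.~Ruci\'nski, \emph{Ramsey properties of families of graphs}, J. Combin. Theory Ser. B \textbf{86} (2002), 413--419.

\bibitem{NR}
J.~Ne\v{s}et\v{r}il and V.~R\"odl, \emph{Simple proof of the existence of restricted Ramsey graphs by means of a partite construction}, Combinatorica \textbf{1} (1981), 199--202.

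\bibitem{RR}
C.~Reiher and V.~R\"odl, \emph{The girth Ramsey theorem}, arXiv:2308.15589.

\bibitem{RRS}
C.~Reiher, V.~R\"odl, and M.~Schacht, \emph{Unavoidable subgraphs in Ramsey graphs}, arXiv:2502.09830.

\bibitem{Savery}
M.~Savery, \emph{Chromatic number is Ramsey distinguishing}, J. Graph Theory \textbf{99} (2022); arXiv:1909.02590.

\bibitem{SZZ}
T.~Szab\'o, P.~Zumstein, and S.~Z\"urcher, \emph{On the minimum degree of minimal Ramsey graphs}, J. Graph Theory \textbf{64} (2010), 150--164.

\bibitem{Trees}
\emph{Ramsey non-equivalence of trees}, preprint, arXiv:2612.20314.

\end{thebibliography}

\end{document}
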